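# Weak Dirichlet processes without finite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquet, Jakubowski, Mémin and Słomiński proved that a process of finite energy is weak Dirichlet as soon as its covariations with all continuous local martingales exist, and that such processes are stable under $C^1$ maps. We prove the first statement for every adapted càdlàg process. For covariations along partitions, we also remove the energy hypothesis from the second statement in every filtration whose martingales have finitely many jumps, and we determine exactly the Lévy filtrations in which it can be removed. In general filtrations we prove the chain rule under a hypothesis weaker than weakly finite quadratic variation. For covariations by regularization, and absolutely continuous brackets, we extend it to nonsmooth functions in any dimension.

## 1. Introduction

### 1.1 Setting

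The filtration $(\mathcal F_t)_{0\le t\le T}$ satisfies the usual conditions. Processes other than integrands are adapted and càdlàg. Let $\mathcal M$ be the space of continuous local martingales null at $0$. *Tight* means bounded in probability, and *ucp* means uniformly on $[0,T]$ in probability.

For a partition $\pi=\{0=t_0<\dots<t_m=T\}$ with mesh $|\pi|$, put
$$[X,Y]^\pi_t=\sum_i(X_{t_{i+1}\wedge t}-X_{t_i\wedge t})(Y_{t_{i+1}\wedge t}-Y_{t_i\wedge t}).$$
We treat the two usual notions of covariation together. Write $[X,Y]^n=\mathrm{Av}_n[X,Y]^\pi$, where $\mathrm{Av}_n$ has one of two meanings.

* **(P) Partitions.** $\mathrm{Av}_n$ is evaluation at $\pi=\pi_n$, for fixed deterministic partitions with $|\pi_n|\to0$.
* **(R) Regularization.** Fix $\varepsilon_n\in(0,T]$ with $\varepsilon_n\to0$. Then $\mathrm{Av}_n$ is the average over $u\in(0,\varepsilon_n)$, with $\pi=\{0,T\}\cup\big((u+\varepsilon_n\mathbb Z)\cap(0,T)\big)$.

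Under (R), $[X,Y]^n_t$ is the Russo–Vallois approximation
$$\varepsilon_n^{-1}\int_0^t(X_{(s+\varepsilon_n)\wedge t}-X_s)(Y_{(s+\varepsilon_n)\wedge t}-Y_s)\,ds$$
plus the contribution of the first cell, which tends to $0$ uniformly. Since $(\varepsilon_n)$ is arbitrary, Theorems 1 and 3 also hold for the full limit $\varepsilon\downarrow0$.

A real process $X$ is **weak Dirichlet** if there is $X^c\in\mathcal M$, necessarily unique, such that
$$[X,N]^n\to\langle X^c,N\rangle\quad\text{ucp for every }N\in\mathcal M.$$
It is **orthogonal** if $X^c=0$. This is the definition of [3, 4], and for vector processes it is applied componentwise. The definition in [6] also requires a predictable remainder; see §1.4.

We write $F\in C^{0,1}$ if $F$ and its spatial gradient $\nabla F$ are continuous on $[0,T]\times\mathbb R^d$. The **chain rule** is the statement that $Y_t=F(t,X_t)$ is weak Dirichlet, with
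$$Y^c=\int_0^\cdot\nabla F(t,X_{t-})\cdot dX^c_t.\tag{1}$$

### 1.2 The best previous results

Weak Dirichlet processes were introduced by Errami and Russo [8]. Coquet, Jakubowski, Mémin and Słomiński [6] work under (P) and assume *finite energy*, that is, $\sup_nE[X,X]^n_T<\infty$. Their two main results are:

* $X$ is weak Dirichlet if and only if $[X,N]$ exists for all $N\in\mathcal M$ [6, Theorem 2.2].
* The chain rule holds for $F\in C^1(\mathbb R)$ with bounded derivative [6, Theorem 3.2].

Theorem 3.3 of [6] asserts the chain rule without finite energy when the remainder is continuous. We show below that this assertion is false in general.

Under (R), Gozzi and Russo [9] proved the $C^{0,1}$ chain rule for continuous processes having all their mutual covariations. Bandini and Russo [3] allowed jumps. The strongest general version I know is that of Bandini and Russo [4]: the $C^{0,1}$ chain rule holds if $X$ has *weakly finite quadratic variation*, meaning that the variables $[X,X]^n_T$ are tight. The path-dependent extension [5] assumes finite quadratic variation. Coviello and Russo [7] treat certain processes of finite cubic variation with a special structure.

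For nonsmooth $F$, Lowther [15] and Kennerberg [14] treat one-dimensional Dirichlet processes. They assume that $d[X]^c$ does not charge the times at which $F$ fails to be differentiable at $X$. For convex functions of semimartingales see [11].

I know of no version of [6, Theorem 2.2] without an energy bound.

### 1.3 New results

**Theorem 1.** *In any filtration, under (P) or (R), a real process $X$ is weak Dirichlet if and only if $[X,N]^n_T$ converges in probability for every bounded $N\in\mathcal M$.*

Nothing is assumed about the energy, quadratic variation, jumps or integrability of $X$, or about the form of the limits.

**Theorem 2.** *Assume (P), and assume that every bounded martingale has a.s. finitely many jumps. Then the chain rule holds for every $\mathbb R^d$-valued weak Dirichlet process and every $F\in C^{0,1}$.*

In particular, along partitions, the weak Dirichlet processes of a Brownian filtration form an algebra.

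For general filtrations, say that $X$ has **tight prediction error** if there is a jointly measurable family $(\xi_{s,t})_{s<t}$, with $\xi_{s,t}$ being $\mathcal F_s$-measurable, such that the variables
$$\mathrm{Av}_n\sum_i|X_{t_{i+1}}-\xi_{t_i,t_{i+1}}|^2,\qquad n\ge1,$$
are tight. The choice $\xi_{s,t}=X_s$ gives the hypothesis of [4]. Ours is strictly weaker, because it is unaffected by adding $R_{(t-r)^+}$ to $X_t$, for any process $R$ and any $r>0$. It also holds for $\int_0^tk(t-s)\,dB_s$ for every Hölder kernel $k$, however rough.

Call $F$ *locally Lipschitz* if it is continuous, and Lipschitz in $x$ on bounded sets uniformly in $t$. Let $\mathcal D$ be the set of $(t,x)$ at which
$$\phi_{t,x}(v)=\lim_{r\downarrow0}\frac{F(t,x+rv)-F(t,x)}r$$
exists for every $v\in\mathbb R^d$. At such a point,
$$\mathcal V_{t,x}=\{v:\ \phi_{t,x}(v+w)=\phi_{t,x}(v)+\phi_{t,x}(w)\text{ for all }w\}$$
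is a linear subspace on which $\phi_{t,x}$ is linear. Let $\nabla^\circ F(t,x)\in\mathcal V_{t,x}$ be the vector representing this linear form, and put $\nabla^\circ F=0$ outside $\mathcal D$. At points of differentiability, $\nabla^\circ F=\nabla F$.

**Theorem 3.** *Let $X$ be an $\mathbb R^d$-valued weak Dirichlet process with tight prediction error.*

*(a) In any filtration, under (P) or (R), the chain rule holds for every $F\in C^{0,1}$.*

*(b) Assume (R), and assume that $\langle N\rangle$ is absolutely continuous for every $N\in\mathcal M$. Let $F$ be locally Lipschitz, with $(t,X_t)\in\mathcal D$ for $dt\otimes P$-almost every $(t,\omega)$. Then the chain rule holds with $\nabla^\circ F$ in place of $\nabla F$.*

The assumption on brackets holds in Brownian and Lévy filtrations. Part (b) covers all convex functions, their differences, and finite maxima of $C^{0,1}$ functions, even if $X$ stays in the set where $F$ is not differentiable. By Rademacher's theorem, it covers every locally Lipschitz $F$ when $X_t$ has a density for almost every $t$.

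The next theorem shows why the two schemes give different statements. Brownian motions and Poisson processes are understood relative to $(\mathcal F_t)$.

**Theorem 4.** *Suppose that the filtration carries a Brownian motion $B$.*

*(a) Assume either (R), or that (P) is used and the filtration carries Poisson processes of arbitrarily large rate. Then there is a bounded continuous orthogonal process $A$, with $A_0=0$, such that $([A^2,B]^n_T)_n$ is not tight. In particular, $A^2$ is not weak Dirichlet.*

*(b) Assume (P) with the dyadic partitions of $[0,1]$. If $f:\mathbb R\to\mathbb R$ is continuous but not $C^1$, there is a bounded continuous orthogonal process $A$ such that $f(A)$ is not weak Dirichlet.*

Part (a) disproves [6, Theorem 3.3]: take $F$ smooth, compactly supported, and equal to $x^2$ on the range of $A$.

**Corollary 5.** *Assume (P).*

*(i) In the augmented natural filtration of a Lévy process, the class of all weak Dirichlet processes is stable under $C^{0,1}$ maps if and only if the Gaussian part vanishes or the Lévy measure is finite.*

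*(ii) In a Brownian filtration with dyadic partitions, a continuous $f:\mathbb R\to\mathbb R$ preserves this class if and only if $f\in C^1$.*

*Proof.* In (i), every local martingale is a constant plus stochastic integrals with respect to the Gaussian part and the compensated jump measure [13, III.4.34]. If there is no Gaussian part, then $\mathcal M=\{0\}$ and every process is weak Dirichlet. If the Lévy measure is finite, Theorem 2 applies. In the remaining case, counting the jumps larger than $r$ gives Poisson processes of arbitrarily large rate, so Theorem 4(a) applies. Part (ii) follows from Theorems 2 and 4(b). ∎

### 1.4 The predictable remainder

Call $X$ *special* if $X=L+A$, with $L$ a local martingale and $A$ predictable. Suppose that $X$ is special and weak Dirichlet, and let $L^d$ be the purely discontinuous part of $L$. Since $L^d$ is orthogonal,
$$X=(X^c+L^d)+(A+L-L^d-X^c)$$
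is the sum of a local martingale and a predictable orthogonal process.

Theorem 1 therefore says that $X$ has the natural decomposition of [6] if and only if it is special and its covariations with continuous martingales exist. Processes of finite energy are special by Graversen and Rao [10], so this contains the characterization in [6].

If $F$ is continuous and uniformly Lipschitz in $x$, as in [6], then $Y=F(\cdot,X)$ is special whenever $X$ is. Indeed,
$$\Delta Y_t=H_t\cdot\Delta L_t+F(t,X_{t-}+\Delta A_t)-F(t,X_{t-})$$
with $H$ bounded and optional. The compensated stochastic integral of $H$ with respect to $L$ [12, Chapter IX] is a local martingale with jumps $H\cdot\Delta L-{}^p(H\cdot\Delta L)$. Subtracting it from $Y$ leaves a process with predictable jumps, which is therefore predictable. Thus, for such $F$, Theorems 2 and 3 also hold with the definition of [6].

**Sources of the methods.** The approximating martingales below are the discrete Doob martingales of [10], interpolated in time. The use of boundedness in probability is in the spirit of the Bichteler–Dellacherie theorem. Differentiating only along a subspace, as $\nabla^\circ F$ does, is modelled on the chain rule of Ambrosio and Dal Maso [2].

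## 2. Tools

Let $\mathcal H^2$ and $\mathcal H^\infty$ be the Banach spaces of those $N\in\mathcal M$ for which $\langle N\rangle_T^{1/2}$ lies in $L^2$ and $L^\infty$, respectively. Their norms are written $\|N\|_2$ and $\|N\|_\infty$. For a given partition, put
$$h_i=t_{i+1}-t_i,\qquad \delta_iX=X_{t_{i+1}}-X_{t_i},\qquad E_i=E[\,\cdot\mid\mathcal F_{t_i}],\qquad N_i^*=\sup_{t_i\le t\le t_{i+1}}|N_t-N_{t_i}|.$$

### 2.1 Localization

Outside an event of arbitrarily small probability, any $N\in\mathcal M$ coincides with a stopped version of itself that is bounded and belongs to $\mathcal H^\infty$. We may therefore test against $\mathcal M$, against $\mathcal H^\infty$, or against bounded elements of $\mathcal M$, as convenient.

For $K\in\mathbb N$, let $\tau_K=\inf\{t:|X_t|>K\}$, with $\inf\emptyset=\infty$, and let $X^{[K]}=X1_{[0,\tau_K)}$. Then $|X^{[K]}|\le K$ and $P(\tau_K=\infty)\to1$.

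For a stopping time $\tau$, the sums $[X1_{[0,\tau)},N]^\pi$ and $[X,N^\tau]^\pi$ differ only in the cell containing $\tau$. Their difference is at most $4\sup|X|\max_iN_i^*$, which tends to $0$ with the mesh. This has three consequences.

* The convergence condition in Theorem 1 passes from $X$ to $X^{[K]}$.
* If $X$ is weak Dirichlet, so is $X1_{[0,\tau)}$, with martingale part $(X^c)^\tau$.
* If every $X^{[K]}$ is weak Dirichlet, their martingale parts are consistent. Pasting them shows that $X$ is weak Dirichlet.

On $\{\tau_K=\infty\}$, the processes $X$ and $X^{[K]}$ coincide, and so do their martingale parts. It thus suffices to prove the conclusions of Theorems 1–3 for each $X^{[K]}$.

### 2.2 Uniform boundedness in probability

**Lemma 6.** *Let $\mathcal E$ be a Banach space, and let $T_n:\mathcal E^k\to L^0$ be continuous $k$-linear maps. If $(T_nx)_n$ is tight for every $x\in\mathcal E^k$, then the family $\{T_nx:n\ge1,\ \max_j\|x_j\|\le1\}$ is tight.*

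*Proof.* Fix $\eta>0$. The closed sets $\{x:\sup_nP(|T_nx|>m)\le\eta\}$, $m\in\mathbb N$, cover $\mathcal E^k$. By Baire's theorem, one of them contains a closed ball of some radius $r>0$. If $\max_j\|x_j\|\le1$, then $r^kT_nx$ is an alternating sum of $2^k$ values of $T_n$ on that ball. Hence $P(|T_nx|>2^kmr^{-k})\le2^k\eta$. ∎

### 2.3 Replacing a bounded process by martingales

In this subsection, $|X|\le K$ and $N\in\mathcal H^\infty$. Set
$$q_i=(N_i^*)^2+\delta_i\langle N\rangle+E_i\delta_i\langle N\rangle,\qquad
\theta(\pi)=E\sum_i|\delta_iX|^2q_i+E\max_iq_i.$$

**Lemma 7.** *$\theta(\pi)\to0$ as $|\pi|\to0$.*

*Proof.* We have $E\max_iq_i\to0$. For the first two terms of $q_i$, this follows from continuity and dominated convergence. For the third, apply Doob's $L^2$ inequality to the martingale $E[\max_j\delta_j\langle N\rangle\mid\mathcal F_t]$. Doob's inequality also gives $E_iq_i\le6E_i\delta_i\langle N\rangle$.

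For $\eta>0$, let $\nu_\eta$ be the largest number of non-overlapping intervals over each of which the increment of $X$ exceeds $\eta$ in norm. It is finite because $X$ is càdlàg. Fix $m$, and let $G_i\in\mathcal F_{t_i}$ be the event that $|\delta_jX|>\eta$ for at least $m$ indices $j<i$. Then
$$\sum_i|\delta_iX|^2q_i\le\eta^2\sum_iq_i+4K^2m\max_iq_i+4K^2\sum_i1_{G_i}q_i.$$
Since $G_i\subset\{\nu_\eta\ge m\}$,
$$E\sum_i1_{G_i}q_i\le6E\sum_i1_{G_i}\delta_i\langle N\rangle\le6\|N\|_\infty^2P(\nu_\eta\ge m).$$
Also $E\sum_iq_i\le6\|N\|_\infty^2$. Let $|\pi|\to0$, then $m\to\infty$, then $\eta\to0$. ∎

For $\xi\in L^2$, let $Q(\xi)\in\mathcal H^2$ be the continuous martingale part of $E[\xi\mid\mathcal F_\cdot]$. The map $Q$ is a linear contraction. For real bounded $X$, define
$$M^\pi(X)=\sum_i1_{(t_i,t_{i+1}]}\cdot Q(X_{t_{i+1}}),\qquad M^n(X)=\mathrm{Av}_nM^\pi(X),$$
and
$$c_i(X,N)=E_i[\delta_iX\,\delta_iN]=E_i[X_{t_{i+1}}\delta_iN].$$

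Under (R), $M^\pi(X)$ is a bounded, piecewise right-continuous $\mathcal H^2$-valued function of the shift $u$. Its average is a Bochner integral, and $\langle M^n(X),N\rangle=\mathrm{Av}_n\langle M^\pi(X),N\rangle$. Conditional expectations depending on $u$ are always taken in jointly measurable versions.

**Lemma 8.** *For every real bounded $X$ and every $N\in\mathcal H^\infty$, both*
$$\sup_t\big|[X,N]^n_t-\langle M^n(X),N\rangle_t\big|
\quad\text{and}\quad
\sup_t\Big|[X,N]^n_t-\mathrm{Av}_n\sum_{t_i<t}c_i(X,N)\Big|$$
*tend to $0$ in $L^2$.*

*Proof.* By Lemma 7 and Minkowski's inequality, it suffices to bound each $L^2$ norm, for a single partition, by $C_K\theta(\pi)^{1/2}$.

Consider the second expression. The incomplete cell contributes at most $4K\max_iN_i^*$. The variables $\delta_iX\delta_iN-c_i(X,N)$ are martingale differences whose second moments sum to at most $\theta(\pi)$. Doob's inequality gives the bound.

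For the first expression, put $Z^i_t=E[\delta_iX\mid\mathcal F_t]$ on $[t_i,t_{i+1}]$. Integration by parts gives
$$Z^i_t(N_t-N_{t_i})=\int_{t_i}^t d\langle M^\pi(X),N\rangle+\int_{t_i}^tZ^i_{s-}\,dN_s+\int_{t_i}^t(N_s-N_{t_i})\,dZ^i_s.$$
The left side equals $\delta_iX\delta_iN$ at $t=t_{i+1}$, and its modulus is always at most $2KN_i^*$. Up to an error of at most $4K\max_iN_i^*$, the process $[X,N]^\pi-\langle M^\pi(X),N\rangle$ is therefore the martingale obtained by adding the last two integrals over all cells.

By Jensen's inequality and optional projection, with integrals taken over $(t_i,t_{i+1}]$,
$$E\int(Z^i_s)^2d\langle N\rangle_s\le E\big[(\delta_iX)^2\delta_i\langle N\rangle\big].$$
Next let $S_s=\sup_{t_i\le r\le s}(N_r-N_{t_i})^2$. This process is adapted, continuous and increasing. Hence
$$\begin{aligned}
E\int(N_s-N_{t_i})^2d[Z^i]_s
&\le E\int S_s\,d[Z^i]_s
=E\int\big([Z^i]_{t_{i+1}}-[Z^i]_s\big)\,dS_s\\
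&\le E\int E[(\delta_iX)^2\mid\mathcal F_s]\,dS_s
=E\big[(\delta_iX)^2(N_i^*)^2\big].
\end{aligned}$$
Sum over $i$ and apply Doob's inequality. ∎

## 3. Proof of Theorem 1

Necessity is immediate. For sufficiency we may assume that $X$ is bounded. Write $M^n=M^n(X)$. By Lemma 8, $\langle M^n,N\rangle_T$ converges in probability for every $N\in\mathcal H^\infty$, and hence for every $N\in\mathcal M$.

**Step 1: an automatic energy bound.** We claim that
$$\gamma(R):=\sup_nP\big(\langle M^n\rangle_T>R^2\big)\longrightarrow0\qquad(R\to\infty).\tag{2}$$
By Lemma 6, the family $\{\langle M^n,N\rangle_T:n\ge1,\ \|N\|_\infty\le1\}$ is tight. Let $N^{n,R}$ be $R^{-1}M^n$, stopped when $\langle M^n\rangle$ reaches $R^2$. Then $\|N^{n,R}\|_\infty\le1$, and $\langle M^n,N^{n,R}\rangle_T=R$ on $\{\langle M^n\rangle_T>R^2\}$. This proves (2).

**Step 2: the limit operator.** Let $N\in\mathcal M$. Using the stopped martingales $N^t$, we see that $\langle M^n,N\rangle_t$ converges in probability for each $t$. The Kunita–Watanabe inequality gives
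$$\int_s^t|d\langle M^n,N\rangle|\le\langle M^n\rangle_T^{1/2}\big(\langle N\rangle_t-\langle N\rangle_s\big)^{1/2}.$$
Together with (2), this upgrades convergence on finite grids to ucp convergence. The limit $\Lambda(N)$ is continuous, adapted, and linear in $N$.

Pass to a subsequence that converges uniformly almost surely. Lower semicontinuity of total variation and Fatou's lemma give
$$P\Big(\int_0^T|d\Lambda(N)|>R\,\langle N\rangle_T^{1/2}\Big)\le\gamma(R)\qquad\text{for every }N\in\mathcal M.\tag{3}$$
Thus $\Lambda(N)$ has finite variation. Moreover, $\Lambda(N^k)\to0$ ucp whenever $\langle N^k\rangle_T\to0$ in probability.

The identity
$$\Lambda(H\cdot N)=H\cdot\Lambda(N)\tag{4}$$
is immediate for elementary predictable $H$. By (3) and the monotone class theorem, it holds for all bounded predictable $H$.

**Step 3: a variational problem.** Define
$$J(N)=2\Lambda(N)-\langle N\rangle,\qquad J^*=\operatorname*{ess\,sup}_{N\in\mathcal M}J(N)_T.$$
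The variables $J(N)_T$ are directed upwards. Indeed, given $N$ and $N'$, choose a predictable set $\Gamma$ giving the Hahn decomposition of $dJ(N)-dJ(N')$. By (4), the martingale $N''=1_\Gamma\cdot N+1_{\Gamma^c}\cdot N'$ satisfies
$$J(N'')=1_\Gamma\cdot J(N)+1_{\Gamma^c}\cdot J(N')\ge\max\big(J(N),J(N')\big).$$
Hence there are $U^k\in\mathcal M$ with $J(U^k)_T\uparrow J^*$ almost surely.

By (3), outside an event of probability at most $\gamma(R)$,
$$J(U^k)_T\le2R\langle U^k\rangle_T^{1/2}-\langle U^k\rangle_T\le R^2.$$
It follows that $P(J^*>R^2)\le\gamma(R)$, so $J^*<\infty$ almost surely. The parallelogram identity now gives
$$\tfrac14\langle U^k-U^l\rangle_T
=J\big(\tfrac{U^k+U^l}2\big)_T-\tfrac12J(U^k)_T-\tfrac12J(U^l)_T
\le J^*-\tfrac12J(U^k)_T-\tfrac12J(U^l)_T\longrightarrow0.$$
Therefore $U^k$ converges ucp to some $M\in\mathcal M$, and $\langle U^k-M\rangle_T\to0$ in probability. By (3), $J(M)_T=J^*$.

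For $N\in\mathcal M$ and rational $\lambda$,
$$0\ge J(M+\lambda N)_T-J(M)_T=2\lambda\big(\Lambda(N)_T-\langle M,N\rangle_T\big)-\lambda^2\langle N\rangle_T.$$
Hence $\Lambda(N)_T=\langle M,N\rangle_T$. Applying this to each $N^t$ gives $\Lambda(N)=\langle M,N\rangle$. By Lemma 8, $X$ is weak Dirichlet with $X^c=M$. ∎

We record a consequence. If $M\in\mathcal M$ and $[Y,N]^n_T\to\langle M,N\rangle_T$ in probability for all $N\in\mathcal H^\infty$, then $Y$ is weak Dirichlet and $Y^c=M$. For the last assertion, test against localizations of $Y^c-M$.

## 4. Proof of Theorem 3

### 4.1 Reduction to bounded processes

In case (b), the theorems of Rademacher and Fubini give a point at which $F(t,\cdot)$ is differentiable for almost every $t$. After a translation, this point is $0$. The hypothesis $(t,X_t)\in\mathcal D$ then passes to $X^{[K]}$.

In both cases, put
$$v_i=E_i\big|X^{[K]}_{t_{i+1}}-E_iX^{[K]}_{t_{i+1}}\big|^2,\qquad V^n=\mathrm{Av}_n\sum_iv_i.$$
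We claim that $(V^n)$ is tight.

Project $\xi_{t_i,t_{i+1}}$ onto the closed ball of radius $K$ and multiply by $1_{\{t_i<\tau_K\}}$. Call the result $\xi_i'$, and set $a_i=|X^{[K]}_{t_{i+1}}-\xi_i'|^2$. Then $a_i\le4K^2$ and $v_i\le E_ia_i$. Except in the cell containing $\tau_K$, we also have $a_i\le|X_{t_{i+1}}-\xi_{t_i,t_{i+1}}|^2$. Thus the adapted increasing processes $U^n_t=\mathrm{Av}_n\sum_{t_{i+1}\le t}a_i$ have tight terminal values.

Each partition has at most one cell with $U^n_{t_i}\le R<U^n_{t_{i+1}}$. Consequently,
$$\mathrm{Av}_n\sum_i1_{\{U^n_{t_i}\le R\}}a_i\le R+4K^2.$$
Taking expectations and using Markov's inequality, we obtain
$$P(V^n>\lambda)\le P(U^n_T>R)+(R+4K^2)/\lambda.$$
This proves the claim.

From now on we write $X$ for $X^{[K]}$, put $Y=F(\cdot,X)$, and fix $N\in\mathcal H^\infty$. Let $L$ be a spatial Lipschitz constant of $F$ on the ball of radius $K+1$.

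### 4.2 The basic estimate

Let $\Sigma_0=[0,T]\times\{|x|\le K\}$. Suppose we are given a compact set $\Sigma\subset\Sigma_0$ and a continuous map $g:\Sigma_0\to\mathbb R^d$, with $|g|\le L$, such that
$$F(t,y)-F(t,x)-g(t,x)\cdot(y-x)=o(|y-x|)\tag{5}$$
as $|y-x|\to0$, uniformly over $(t,x),(t,y)\in\Sigma$. Put $p_t=g(t,X_t)$.

We first show that
$$\mathrm{Av}_n\sum_ip_{t_i}\cdot c_i(X,N)\longrightarrow\int_0^Tp_t\cdot d\langle X^c,N\rangle_t\quad\text{in probability}.\tag{6}$$
Let $\mu_n$ be the average of the vector measures that put mass $c_i(X,N)$ at $t_i$. By Lemma 8, $\mu_n([0,t))\to\langle X^c,N\rangle_t$ ucp. The total variations of the $\mu_n$ are tight, because
$$|c_i(X,N)|\le v_i^{1/2}\big(E_i\delta_i\langle N\rangle\big)^{1/2}.$$
Each path of $p$ is a uniform limit of right-continuous step functions with finitely many steps. This gives (6).

On an extension of the probability space, let $X_i'$ have the same conditional law as $X_{t_{i+1}}$ given $\mathcal F_{t_i}$, and be conditionally independent of $(X_{t_{i+1}},\delta_iN)$. With the convention $0/0=0$, put
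$$e_i=\frac{F(t_{i+1},X_{t_{i+1}})-F(t_{i+1},X_i')-p_{t_i}\cdot(X_{t_{i+1}}-X_i')}{|X_{t_{i+1}}-X_i'|}.$$
Then $|e_i|\le2L$. Conditional independence and $E_i\delta_iN=0$ give
$$c_i(Y,N)-p_{t_i}\cdot c_i(X,N)=E_i\big[e_i\,|X_{t_{i+1}}-X_i'|\,\delta_iN\big].$$
Since $E_i|X_{t_{i+1}}-X_i'|^2=2v_i$, the Cauchy–Schwarz inequality, Lemma 8 for $Y$, and (6) yield
$$\Big|[Y,N]^n_T-\int_0^Tp_t\cdot d\langle X^c,N\rangle_t\Big|\le(2V^n\rho^n)^{1/2}+o_P(1),\tag{7}$$
where $\rho^n=\mathrm{Av}_n\sum_iE_i[e_i^2(\delta_iN)^2]$.

Let $G_i$ be the event that $(t_{i+1},X_{t_{i+1}})$ or $(t_{i+1},X_i')$ lies outside $\Sigma$. By (5) and the uniform continuity of $g$, for each $\zeta>0$ there is $C_\zeta$ such that, for all sufficiently fine partitions,
$$e_i^2\le\zeta+C_\zeta\big(|\delta_iX|^2+|X_i'-X_{t_i}|^2\big)+4L^21_{G_i}.$$
Conditional independence gives
$$E\big[|X_i'-X_{t_i}|^2(\delta_iN)^2\big]=E\big[|\delta_iX|^2E_i\delta_i\langle N\rangle\big].$$
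The term containing $C_\zeta$ therefore contributes at most $C_\zeta\mathrm{Av}_n\theta(\pi)$ to $E\rho^n$. Using Lemma 7 and then letting $\zeta\to0$, we find
$$\limsup_nE\rho^n\le4L^2\limsup_n\mathrm{Av}_n\sum_iE\big[1_{G_i}(\delta_iN)^2\big].\tag{8}$$

### 4.3 Part (a)

Take $\Sigma=\Sigma_0$ and $g=\nabla F$. Then (5) holds and the events $G_i$ are null. By (7), (8) and the tightness of $V^n$,
$$[Y,N]^n_T\longrightarrow\Big\langle\int_0^\cdot\nabla F(t,X_{t-})\cdot dX^c_t,\ N\Big\rangle_T$$
in probability. The consequence recorded at the end of §3 proves (a). ∎

### 4.4 Part (b)

The difference quotients defining $\phi_{t,x}$ are equi-Lipschitz in $v$. On $\mathcal D$ they therefore converge uniformly on the closed unit ball. Thus $\mathcal D$ is Borel, and $(t,x)\mapsto\phi_{t,x}$ is a Borel map into the continuous functions on that ball.

The vector $\nabla^\circ F(t,x)$ is the unique maximizer of $2\phi_{t,x}(v)-|v|^2$ over $\mathcal V_{t,x}$. That subspace is defined by the countably many equations with $w\in\mathbb Q^d$. The measurable maximum theorem [1, Chapter 18] shows that $\nabla^\circ F$ is Borel. On $\Sigma_0$ it is bounded by $L$.

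The occupation measure
$$m(\Gamma)=\int_0^TP\big((t,X_t)\in\Gamma\big)\,dt$$
is carried by $\mathcal D\cap\Sigma_0$. Fix $\eta>0$. The theorems of Lusin and Egorov give a compact set $\Sigma\subset\mathcal D\cap\Sigma_0$, with $m(\Sigma^c)<\eta$, such that:

* $\phi$ and $\nabla^\circ F$ are continuous on $\Sigma$;
* the difference quotients converge uniformly for $(t,x)\in\Sigma$ and $v$ in bounded sets.

Extend $\nabla^\circ F|_\Sigma$ to a continuous map $g$ on $\Sigma_0$ with $|g|\le L$.

**Verification of (5).** Take $(s_k,x_k),(s_k,y_k)\in\Sigma$ with $0<r_k=|y_k-x_k|\to0$. Along a subsequence, $(s_k,x_k)\to(s,x)\in\Sigma$ and $(y_k-x_k)/r_k\to v$. For any $w$, divide the identity
$$F(s_k,y_k+r_kw)-F(s_k,x_k)=\big[F(s_k,y_k+r_kw)-F(s_k,y_k)\big]+\big[F(s_k,y_k)-F(s_k,x_k)\big]$$
by $r_k$. In the limit,
$$\phi_{s,x}(v+w)=\phi_{s,x}(w)+\phi_{s,x}(v).$$
Hence $v\in\mathcal V_{s,x}$, and
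$$\frac{F(s_k,y_k)-F(s_k,x_k)}{r_k}\longrightarrow\phi_{s,x}(v)=g(s,x)\cdot v.$$
This proves (5).

**The exceptional cells.** Under (R), every Borel function $0\le\psi\le1$ satisfies
$$\mathrm{Av}_n\sum_ih_i\psi(t_{i+1})\le\int_0^T\psi(t)\,dt+\varepsilon_n.$$
This is the only place where (R) is used. Since $X_i'$ and $X_{t_{i+1}}$ have the same law,
$$\mathrm{Av}_n\sum_ih_iP(G_i)\le2(\eta+\varepsilon_n).$$

Write $d\langle N\rangle=\alpha_t\,dt$ with $\alpha$ predictable. For $a>0$, split $N=N'+N''$, where $N'=1_{\{\alpha\le a\}}\cdot N$. The Burkholder–Davis–Gundy inequality gives $\|(\delta_iN')^2\|_{L^2}\le Cah_i$. By Cauchy–Schwarz,
$$\mathrm{Av}_n\sum_iE\big[1_{G_i}(\delta_iN)^2\big]\le2\|N''\|_2^2+2Ca\sqrt{2T(\eta+\varepsilon_n)}.$$
Since $\|N''\|_2\to0$ as $a\to\infty$, (8) gives $\lim_{\eta\to0}\limsup_nE\rho^n=0$.

Finally, $p_t$ and $\nabla^\circ F(t,X_{t-})$ are bounded by $L$ and differ on a set of $dt\otimes P$-measure less than $\eta$. The process $\langle X^c,N\rangle$ is absolutely continuous. As $\eta\to0$, the integral in (7) therefore converges in probability to
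$$\int_0^T\nabla^\circ F(t,X_{t-})\cdot d\langle X^c,N\rangle_t.$$
The tight sequence $(V^n)$ does not depend on $\eta$. By (7), $[Y,N]^n_T$ converges in probability to this integral, and we conclude as in part (a). ∎

## 5. Proof of Theorem 2

By localization, assume $|X|\le K$. We show that $X$ has tight prediction error with $\xi_{s,t}=E[X_t\mid\mathcal F_s]$. Theorem 3(a) then applies. It suffices to treat each component, so take $X$ real.

Let $D^n$ be the martingale null at $0$ whose increments on each cell $(t_i,t_{i+1}]$ of $\pi_n$ are those of $E[X_{t_{i+1}}\mid\mathcal F_\cdot]$. Each $D^n$ is bounded, its jumps are at most $2K$ in modulus, and its continuous martingale part is $M^n(X)$. Moreover,
$$\delta_iD^n=X_{t_{i+1}}-E_iX_{t_{i+1}}.$$

The union of the jump times of all the $D^n$ is almost surely finite. To see this, choose constants $b_n>0$ with $\sum_nb_n\|\sup_t|D^n_t|\|_{L^\infty}<\infty$. For $u\in[0,1]^{\mathbb N}$, consider the bounded martingale $\sum_nu_nb_nD^n$. For fixed $\omega$ and almost every $u$, it jumps at each of the countably many times at which some $D^n$ jumps. By Fubini's theorem, some deterministic $u$ has this property almost surely. The hypothesis on the filtration gives the claim.

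Let $\nu$ be the number of these jump times. Then
$$[D^n]_T\le\langle M^n(X)\rangle_T+4K^2\nu.$$
The right side is tight by (2). Stopping $D^n$ when $[D^n]$ exceeds $R$ gives
$$P\Big(\sum_i(\delta_iD^n)^2>\lambda\Big)\le P([D^n]_T>R)+\frac{R+4K^2}{\lambda}.$$
Thus the prediction error is tight. ∎

## 6. Proof of Theorem 4

### 6.1 Part (a)

Let $\mathcal O$ be the space of bounded continuous processes $X$, null at $0$, for which $\|M^n(X)\|_2\to0$. Give it the norm
$$\|X\|_{\mathcal O}=\big\|\sup_t|X_t|\big\|_{L^\infty}+\sup_n\|M^n(X)\|_2.$$
Under (R), we replace the sequence $M^n$ in this definition by the whole family $M^\varepsilon$, $0<\varepsilon\le T$, with the limit taken as $\varepsilon\downarrow0$. The example will then be orthogonal for the full limit.

For a partition with $m$ cells, $X\mapsto M^\pi(X)$ has norm at most $\sqrt m$ with respect to the supremum norm. It follows that $\mathcal O$ is a Banach space. Its elements are orthogonal by Lemma 8.

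Suppose, for a contradiction, that $([A^2,B]^n_T)_n$ is tight for every $A\in\mathcal O$. By polarization and Lemma 6, for every constant $C$ the family
$$\big\{[XX',B]^n_T:\ n\ge1,\ \|X\|_{\mathcal O}\le C,\ \|X'\|_{\mathcal O}\le C\big\}\tag{9}$$
is tight. So is its closure in $L^0$.

Consider the continuous Gaussian process
$$\tilde Y_t=(T-t)\int_0^t(t-s)^{-1/4}\,dB_s.$$
We have $E_i[\delta_i\tilde Y\delta_iB]=\frac43(T-t_{i+1})h_i^{3/4}$, and the sum of these numbers tends to infinity as $|\pi|\to0$. The centred sum is bounded in $L^2$, because $E[(\delta_i\tilde Y\delta_iB)^2]\le C'h_i$. Hence $[\tilde Y,B]^n_T\to\infty$ in probability.

Choose $K$ with $P(\sup|\tilde Y|\le K)\ge1/2$, and put $Y=(-K)\vee\tilde Y\wedge K$. Then $Y$ is bounded and continuous, $Y_0=Y_T=0$, and $([Y,B]^n_T)_n$ is not tight. We obtain a contradiction by showing that each $[Y,B]^n_T$ lies in the closure of (9) with $C=2K+1$. Fix $n$.

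**Under (P).** Take $0<r<\frac13\min_ih_i$ and a Poisson process $\Pi$ of rate $\lambda$. For the points $t_i>0$ of $\pi_n$, define
$$\sigma_i=(-1)^{\Pi_{t_i-r}-\Pi_{t_i-2r}},\qquad \varphi_i(t)=(1-|t-t_i|/r)^+,$$
and put
$$X=\sum_i\sigma_i\varphi_i,\qquad X'=\sum_iY_{t_i-2r}\,(\sigma_i-e^{-2\lambda r})\,\varphi_i.$$
These processes are continuous and adapted, and are bounded by $1$ and $2K$, respectively.

The martingale $E[\sigma_i\mid\mathcal F_t]$ equals $e^{-2\lambda r}$ up to time $t_i-2r$. On $[t_i-2r,t_i-r]$ it equals
$$(-1)^{\Pi_t-\Pi_{t_i-2r}}e^{-2\lambda(t_i-r-t)},$$
and it is constant afterwards. It therefore has finite variation, as does the martingale closed by $Y_{t_i-2r}(\sigma_i-e^{-2\lambda r})$. Thus $Q(X_t)=Q(X'_t)=0$ for all $t$, and $M^\pi(X)=M^\pi(X')=0$ for every partition. In particular, $X$ and $X'$ belong to $\mathcal O$ and have norms at most $C$.

At the points of $\pi_n$,
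$$X_{t_i}X'_{t_i}=Y_{t_i-2r}(1-\sigma_ie^{-2\lambda r}).$$
Letting $\lambda\to\infty$ and then $r\to0$ gives $[XX',B]^n_T\to[Y,B]^n_T$.

**Under (R).** Take $0<r<T$ and a large $\lambda$ with $\sin\lambda T=0$. Put
$$X_t=\sin\lambda t,\qquad X'_t=2\sin(\lambda t)\,Y_{(t-r)^+}.$$
Then $M^\varepsilon(X)=0$. Since $X'_T=0$,
$$M^\varepsilon(X')=\frac2\varepsilon\int_0^T\sin(\lambda t)\,\Phi(\varepsilon,t)\,dt,
\qquad\Phi(\varepsilon,t)=1_{((t-\varepsilon)^+,t]}\cdot Q(Y_{(t-r)^+}).$$
For $\varepsilon\le r$ we have $\Phi=0$. On $[r,T]\times[0,T]$, the map $\Phi$ is continuous with values in $\mathcal H^2$. The Riemann–Lebesgue lemma, which holds uniformly on compact families, gives $\sup_\varepsilon\|M^\varepsilon(X')\|_2\to0$ as $\lambda\to\infty$. For large $\lambda$, both processes therefore belong to $\mathcal O$ and have norms at most $C$.

If $Z_0=Z_T=0$, summation by parts gives
$$[Z,B]^n_T=\int_0^TZ_t\beta_t\,dt,\qquad
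\beta_t=\varepsilon_n^{-1}\big(2B_t-B_{(t-\varepsilon_n)^+}-B_{(t+\varepsilon_n)\wedge T}\big).$$
Here $X_tX'_t=(1-\cos2\lambda t)Y_{(t-r)^+}$. Letting $\lambda\to\infty$ and then $r\to0$ again gives $[XX',B]^n_T\to[Y,B]^n_T$. This is the required contradiction. ∎

### 6.2 Part (b)

Since $f$ is not $C^1$, there are $x_0$ and $c>0$ such that every neighbourhood of $x_0$ contains two intervals whose chord slopes differ by more than $c$. Adding a constant to a process does not affect orthogonality, so assume $x_0=0$.

Cut each of these two intervals into pieces of length $\ell$, discarding the remainder. By continuity of $f$, the average slope of the pieces tends to the original slope as $\ell\to0$. Hence, for each $k$ and all sufficiently small $\ell$, the interval $[-2^{-k},2^{-k}]$ contains intervals $[a,a+\ell]$ and $[a',a'+\ell]$ with
$$\big(f(a+\ell)-f(a)\big)-\big(f(a'+\ell)-f(a')\big)\ge c\ell.\tag{10}$$

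**Construction.** We choose integers $n_k$ with $n_{k+1}>n_k+1$, and place finitely many tent functions at each stage $k\ge1$.

At stage $k$, write $h=2^{-n_k}$ and $\ell=\sqrt h$. Call a block $[4jh,4(j+1)h]$ *free* if it misses the supports of all earlier tents. Choose $n_k$ so large that (10) is available and the free blocks cover at least half of $[0,1]$.

In each free block, place two tents of height one and half-width $2^{-k-2}h$, centred at $t=(4j+1)h$ and $t'=(4j+3)h$. With $W_s=B_{s-h/2}-B_{s-h}$, multiply them by
$$a+\ell\,1_{\{W_t>0\}}\qquad\text{and}\qquad a'+\ell\,1_{\{W_{t'}<0\}},$$
respectively.

The supports added at stage $k$ have total length at most $2^{-k-2}$. At every stage, the earlier supports thus form a finite union of intervals of total length at most $1/4$, so the construction can continue.

Let $A$ be the sum of all these random tents. Their supports are disjoint, and the heights at stage $k$ are at most $2^{-k}$. Each coefficient is known before its tent begins. Thus $A$ is bounded, continuous and adapted.

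For a cell of the $n$th dyadic partition, $A_{t_{i+1}}$ is $\mathcal F_{t_i}$-measurable unless $n=n_k$ and $t_{i+1}$ is a centre of stage $k$. Indeed, a tent of stage $k$, centred at $t$, meets no grid of level $n<n_k$. It meets the grid of level $n_k$ only at $t$. If $n>n_k$, then $t-h/2$ is a grid point that precedes its support, and its coefficient is $\mathcal F_{t-h/2}$-measurable.

Write $E[W_t^+]=\kappa\sqrt h$, where $\kappa>0$ is an absolute constant.

**The process $f(A)$ is not weak Dirichlet.** If $n\notin\{n_k\}$, then $\sum_ic_i(f(A),B)=0$. If $n=n_k$, each free block contributes at least $\kappa ch$ to this sum, by (10). There are at least $1/(8h)$ free blocks, so the sum is at least $\kappa c/8$. By Lemma 8, $[f(A),B]^n_1$ does not converge in probability.

**The process $A$ is orthogonal.** At level $n_k$, the two nonzero values of $c_i(A,B)$ in a free block are $\kappa h$ and $-\kappa h$. At all other levels, every $c_i(A,B)$ vanishes. Lemma 8 therefore gives $\langle M^n(A),B\rangle\to0$ ucp.

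By Itô's representation theorem, $M^n(A)=\int\psi^n\,dB$ for a predictable $\psi^n$. This integrand vanishes if $n\notin\{n_k\}$, and otherwise
$$E\int_0^1(\psi^n_t)^2\,dt\le\frac1{2h}\cdot\frac{\ell^2}4=\frac18.$$

Let $N\in\mathcal H^\infty$. Write $d\langle N,B\rangle=H_t\,dt$, with $H$ predictable and in $L^2(dt\otimes P)$. Then
$$\langle M^n(A),N\rangle_1=\int_0^1\psi^n_tH_t\,dt.$$
If $H$ is replaced by an elementary process, this integral tends to $0$ in probability, because $\int_0^\cdot\psi^n_t\,dt\to0$ ucp. By density and the uniform $L^2$ bound on $\psi^n$, the same holds for $H$.

Thus $[A,N]^n_1\to0$ in probability by Lemma 8. The consequence recorded at the end of §3 shows that $A$ is orthogonal. ∎

## References

1. C. D. Aliprantis and K. C. Border, *Infinite Dimensional Analysis*, 3rd ed., Springer, 2006.
2. L. Ambrosio and G. Dal Maso, A general chain rule for distributional derivatives, *Proc. Amer. Math. Soc.* 108 (1990).
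3. E. Bandini and F. Russo, Weak Dirichlet processes with jumps, *Stochastic Process. Appl.* 127 (2017); arXiv:1512.06236.
4. E. Bandini and F. Russo, Weak Dirichlet processes and generalized martingale problems, *Stochastic Process. Appl.* 170 (2024), 104261; arXiv:2205.03099.
5. B. Bouchard, G. Loeper and X. Tan, A $C^{0,1}$-functional Itô's formula and its applications in mathematical finance, arXiv:2101.03759.
6. F. Coquet, A. Jakubowski, J. Mémin and L. Słomiński, Natural decomposition of processes and weak Dirichlet processes, *Séminaire de Probabilités XXXIX*, Lecture Notes in Math. 1874 (2006). Statements and numbering refer to arXiv:math/0403461.
7. R. Coviello and F. Russo, Nonsemimartingales: stochastic differential equations and weak Dirichlet processes, *Ann. Probab.* 35 (2007), 255–308.
8. M. Errami and F. Russo, $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes, *Stochastic Process. Appl.* 104 (2003).
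9. F. Gozzi and F. Russo, Weak Dirichlet processes with a stochastic control perspective, *Stochastic Process. Appl.* 116 (2006); arXiv:math/0604326.
10. S. E. Graversen and M. Rao, Quadratic variation and energy, *Nagoya Math. J.* 100 (1985).
11. N. F. Grinberg, Semimartingale decomposition of convex functions of continuous semimartingales by Brownian perturbation, arXiv:0907.0382.
12. S. He, J. Wang and J. Yan, *Semimartingale Theory and Stochastic Calculus*, Science Press and CRC Press, 1992.
13. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
14. P. Kennerberg, Special Dirichlet processes: structure, uniqueness and stability, arXiv:2606.02056.
15. G. Lowther, Nondifferentiable functions of one-dimensional semimartingales, *Ann. Probab.* 38 (2010); arXiv:0802.0331.
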